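\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sharp relaxation and mixing bounds for the Ising worm process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the worm process for the zero-field ferromagnetic Ising model has relaxation time
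$O(n^2\min\{\Delta,\coth^2\beta\})$ on every connected graph with $n$ vertices, $m$ edges and maximum degree $\Delta$.
The previous bound was $O(\Delta mn^4)$. The new bound is optimal up to a constant factor, both at each fixed temperature
and in the worst case over temperatures. The resulting bound on the mixing time carries a further factor $m$, and we show
that this factor is essentially necessary: there are graphs with $O(n)$ edges on which the relaxation time is $O(n^2)$
but the mixing time is at least $n^{3-\epsilon}$.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices, $m$ edges and maximum degree $\Delta$. The
zero-field ferromagnetic Ising model on $G$ at inverse temperature $\beta>0$ gives $\sigma\in\{-1,1\}^V$ a probability
proportional to $\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$. We write $\langle\cdot\rangle$ for its expectation.

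Correlations in this model are commonly estimated by running a Markov chain, and two time scales govern the cost. For a
lazy chain $P$ that is reversible with respect to $\pi$, the \emph{relaxation time} is the inverse spectral gap,
\begin{equation}\label{eq:rel}
\rel=\sup_{f\text{ nonconstant}}\frac{\var_\pi f}{\sE(f)},\qquad
\sE(f)=\frac12\sum_{A,A'}\pi(A)P(A,A')\,(f(A)-f(A'))^2 .
\end{equation}
The \emph{mixing time} $\mix(A,\delta)$ is the least $t$ for which $P^t(A,\cdot)$ is within total variation distance
$\delta$ of $\pi$, and $\mix(\delta)=\max_A\mix(A,\delta)$.

Jerrum and Sinclair~\cite{JS} proved rapid mixing at all temperatures for a chain on the high temperature graphs of the
model in a positive field. In zero field, Prokof'ev and Svistunov~\cite{PS} introduced the \emph{worm process}, which
moves among the subgraphs with at most two odd vertices. It performs very well in simulations~\cite{DGS}. Its rapid mixing
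was proved by Collevecchio, Garoni, Hyndman and Tokarev, using canonical paths.

\begin{theorem}[\cite{CGHT}]\label{thm:old}
The worm process satisfies $\rel\le4\Delta mn^4$. Its mixing times from the empty subgraph and from the worst state are
at most $4\Delta mn^4[m\log2+\log\delta^{-1}]$ and $4\Delta mn^4[m\log(2\coth\beta)+\log2\delta^{-1}]$, respectively.
\end{theorem}

This argument has since been adapted to the random-cluster dynamics~\cite{GuoJ}, to a reweighted worm
process~\cite{GolJ}, and to the weighted graphs that arise in quantum decoding~\cite{TBP}. For related chains, canonical
path bounds have recently been improved by exchanging single paths or cycles between two independent configurations; see
\cite{CFJMYZ,CVY} for matchings. Closest to our setting, Feng, Guo and Zhang~\cite{FGZ} proved that the random-cluster
Glauber dynamics mixes in $O(nm\log(m/\delta))$ steps. They compare two independent even subgraphs, and they rely on the
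monotonicity of that dynamics. We know of no improvement of Theorem~\ref{thm:old} for the worm process itself.

In this article we determine the worst-case order of the relaxation time of the worm process. In view of~\cite{FGZ}, one
might then hope that the mixing time has the same order up to logarithmic factors. We show that it does not, and we find
its worst-case exponent on sparse graphs.

\subsection{Outline}
Section~\ref{sec:worm} recalls the worm process and the switching lemma. The upper bounds are proved in
Section~\ref{sec:upper}. Sections~\ref{sec:lowrel} and~\ref{sec:lowmix} contain the lower bounds on the relaxation time
and on the mixing time.

\subsection{Preliminaries}
Throughout, $x=\tanh\beta$. We identify a spanning subgraph with its edge set $A\subseteq E$, call its edges
\emph{occupied} and the other edges \emph{vacant}, and write $\zero$ for the empty subgraph. The degree of $v$ in $A$ is
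$d_A(v)$, and $\partial A$ is the set of vertices of odd degree, so that $\partial(A\sd B)=\partial A\sd\partial B$. For
an edge $e=uv$ put $d_A(e)=\max\{d_A(u),d_A(v)\}$. We abbreviate $d_E$ to $d$. The susceptibility and its maximal version
are
\[
\chi=\frac1n\sum_{u,v}\langle\sigma_u\sigma_v\rangle,\qquad
\chi^*=\max_u\sum_v\langle\sigma_u\sigma_v\rangle .
\]
Clearly $1\le\chi\le\chi^*\le n$.

\subsection{Statement of Main Results}
\begin{theorem}\label{thm:upper}
Let $\kappa=\min\{\Delta,x^{-2}\}$. On every finite connected graph, the worm process \eqref{eq:P} satisfies
\[
\rel\le224\,\kappa\,n\chi^*\le224\,\kappa\,n^2,
\]
and, for every $\delta\in(0,1)$,
\begin{align*}
\mix(\zero,\delta)&\le224\,\kappa\,n\chi^*\,\bigl[xm+\log\delta^{-1}\bigr],\\
\mix(\delta)&\le224\,\kappa\,n\chi^*\,\bigl[m\log(2/x)+\log\delta^{-1}\bigr].
\end{align*}
\end{theorem}

Each bound of Theorem~\ref{thm:old} is thus reduced by a factor of order at least $mn^2$, and by $\Delta mn^2$ at fixed
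temperature. The next two theorems show that little room remains.

\begin{theorem}\label{thm:lowrel}
There are absolute constants $K,c>0$ such that, for every $x\in(0,1)$ and $n\ge K/x$, some connected graph with $n$
vertices and $\Delta\le K/x$ has
\[
\rel\ge c\,(1-x)\,x^{-1}n^2 .
\]
\end{theorem}

So at each fixed temperature the largest relaxation time over all $n$-vertex graphs is $\Theta(n^2)$. Taking $x=K/\Delta$
shows that the largest relaxation time over all temperatures and all graphs of maximum degree at most $\Delta$ is
$\Theta(\Delta n^2)$, uniformly for $2K\le\Delta\le n$.

\begin{theorem}\label{thm:lowmix}
For every $\epsilon>0$ there are connected graphs with $n$ arbitrarily large, $m\le2n$ and $\Delta\le n^\epsilon$, and
for each of them a value $x\ge1/2$, such that
\[
\mix(1/4)\ge n^{3-\epsilon}\qquad\text{and}\qquad\mix(\zero,n^{-13})\ge n^{3-\epsilon}.
\]
\end{theorem}

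On these graphs Theorem~\ref{thm:upper} gives $\rel=O(n^2)$ and bounds both mixing times by $O(n^3)$. The exponent $3$ is
therefore optimal.

\begin{remark}
In the examples of Theorem~\ref{thm:lowmix} we have $x\to1$, and the bound from $\zero$ concerns polynomially small
$\delta$. We do not determine the worst-case mixing time on dense graphs, nor the optimal power of $x$ in $\kappa$, which
lies between $-1$ and $-2$.
\end{remark}

\section{The PS measure and the worm process}\label{sec:worm}
\subsection{High temperature expansion and PS measure}
For $W\subseteq V$ let $\sC_W=\{A\subseteq E:\partial A=W\}$. Write $\sC_0=\sC_\emptyset$ and
$\sC_{uw}=\sC_{\{u\}\sd\{w\}}$, so that $\sC_{uu}=\sC_0$, and let $\sC_2=\bigcup_{u\ne w}\sC_{uw}$. For
$\Gamma\subseteq E$, let $\sC_W(\Gamma)$ consist of the members of $\sC_W$ contained in $\Gamma$. Put
$Z=\sum_{A\in\sC_0}x^{|A|}$, and $\mu(A)=x^{|A|}/Z$ for all $A\subseteq E$. The restriction $\mu_0$ of $\mu$ to $\sC_0$
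is a probability measure. The high temperature expansion (see \cite[Lemma 2.1]{CGHT}) states that
\begin{equation}\label{eq:HT}
\mu(\sC_W)=\Bigl\langle\prod_{v\in W}\sigma_v\Bigr\rangle\le1 .
\end{equation}
The Prokof'ev--Svistunov (PS) measure on $\sW=\sC_0\cup\sC_2$ is given by $\pi(A)=\mu(A)/\chi$ on $\sC_0$ and
$\pi(A)=2\mu(A)/(n\chi)$ on $\sC_2$. Equivalently,
\begin{equation}\label{eq:PS}
n\chi\,\EE_\pi f=\sum_{u,w\in V}\ \sum_{A\in\sC_{uw}}\mu(A)f(A).
\end{equation}

\subsection{Worm process}
We use the transition matrix of~\cite{CGHT}. For $uv\in E$,
\begin{equation}\label{eq:P}
P(A,A\sd uv)=
\begin{cases}
\dfrac{x^{\ind(uv\notin A)}}{2n}\Bigl(\dfrac1{d(u)}+\dfrac1{d(v)}\Bigr), & A\in\sC_0,\\[2ex]
\dfrac{x^{\ind(uv\notin A)}}{4}\Bigl(\dfrac1{d(u)}+\dfrac1{d(v)}\Bigr), & A\sd uv\in\sC_0,\\[2ex]
\dfrac14\min\Bigl\{\dfrac1{d(u)},\dfrac{x^{\pm1}}{d(v)}\Bigr\}, & A,\,A\sd uv\in\sC_2,\ u\in\partial A,
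\end{cases}
\end{equation}
where the last exponent is $+1$ if $uv\notin A$ and $-1$ otherwise. There are no other moves. The chain is lazy and
reversible with respect to $\pi$.

By a \emph{transition} we mean a pair $(B,e)$ with $e\in B$ and $B,B\setminus e\in\sW$. Put
$\nabla f(B,e)=f(B)-f(B\setminus e)$. In each case of \eqref{eq:P} we have
$\pi(B)P(B,B\setminus e)\ge\mu(B)/(2n\chi\,d(e))$, and hence
\begin{equation}\label{eq:D}
\sE(f)\ge\frac{\sD(f)}{2n\chi},\qquad\text{where}\quad\sD(f)=\sum_{(B,e)}\frac{\mu(B)}{d(e)}\,\nabla f(B,e)^2 .
\end{equation}
Call $w$ a \emph{pivot} of $(B,e)$ if both $B$ and $B\setminus e$ lie in $\bigcup_z\sC_{zw}$. If both states are in
$\sC_2$, the only pivot is their common odd vertex. Otherwise the pivots are the two ends of $e$. For $\Gamma\subseteq E$
define
\[
\sD_\Gamma(f)=\sum_{(B,e):\,B\subseteq\Gamma}\frac{\nabla f(B,e)^2}{d_\Gamma(e)},
\]
and let $\sD_{\Gamma,w}(f)$ be the part of this sum that comes from transitions with pivot $w$. Then
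$\sum_w\sD_{\Gamma,w}\le2\sD_\Gamma$.

\subsection{Switching}
Let $S\subseteq E$ contain each edge independently with probability $x^2$. For $W\subseteq V$ and $\Gamma\subseteq E$ put
\[
\nu_W(\Gamma)=Z^{-2}(1-x^2)^{m-|\Gamma|}\sum_{A\in\sC_W(\Gamma)}x^{2|\Gamma|-|A|}.
\]
The first identity below is the switching lemma of Griffiths, Hurst and Sherman~\cite{GHS}, with $\Gamma$ the trace of a
double random current; see \cite{Klausen,HJK} for this formulation. We include the short proof.

\begin{lemma}\label{lem:switch}
For all $B\subseteq E$, $W\subseteq V$ and $\phi:2^E\to\mathbb R$,
\begin{equation}\label{eq:switch}
\sum_{\Gamma\supseteq B}\nu_W(\Gamma)\,\phi(\Gamma)=\mu(B)\sum_{J\in\sC_{W\sd\partial B}}\mu(J)\,\EE\,\phi(B\cup J\cup S).
\end{equation}
Consequently, for every $e\in B$,
\begin{equation}\label{eq:switch2}
\sum_{\Gamma\supseteq B}\frac{\nu_W(\Gamma)}{d_\Gamma(e)}\le\kappa\,\frac{\mu(B)}{d(e)}\,\mu(\sC_{W\sd\partial B}).
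\end{equation}
\end{lemma}
\begin{proof}
If $B,J\subseteq\Gamma$, then $2|B\cup J|-|B|-|J|=|B\sd J|$ gives
\[
\mu(B)\mu(J)\,\PP(B\cup J\cup S=\Gamma)=Z^{-2}(1-x^2)^{m-|\Gamma|}x^{2|\Gamma|-|B\sd J|}.
\]
Substituting $A=B\sd J$ proves \eqref{eq:switch}. Now let $\Gamma=B\cup J\cup S$, and consider an end of $e$ whose degree
in $G$ is $d(e)$. Its degree in $\Gamma$ is at least $1+X$, where $X$ is binomial with parameters $d(e)-1$ and $x^2$.
Since $\EE(1+X)^{-1}\le\min\{1,1/(x^2d(e))\}\le\kappa/d(e)$, we obtain \eqref{eq:switch2}.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}
Theorem~\ref{thm:upper} follows from a single Poincar\'e inequality.

\begin{lemma}\label{lem:poincare}
Every $f:\sW\to\mathbb R$ satisfies $\chi\var_\pi f\le112\,\kappa\,\chi^*\,\sD(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The bound on $\rel$ follows from \eqref{eq:rel}, \eqref{eq:D} and Lemma~\ref{lem:poincare}. The total variation distance
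between $P^t(A,\cdot)$ and $\pi$ is at most $\frac12\pi(A)^{-1/2}e^{-t/\rel}$ (see~\cite[Ch.~12]{LPW}). Since
$n\chi Z\le n\sum_{A\subseteq E}x^{|A|}$, we have $\pi(\zero)\ge(1+x)^{-m}\ge e^{-xm}$. For general $A$,
\[
\pi(A)\ge(2/n)\,x^m\pi(\zero)\ge(x/2)^{2m}.
\]
The two bounds on the mixing time follow, the factor $\frac12$ absorbing the rounding to an integer.
\end{proof}

To prove Lemma~\ref{lem:poincare} we first work inside a fixed $\Gamma\subseteq E$, where all configurations have equal
weight, and then average over $\Gamma$ by switching. For a walk $\gamma$ in $(V,\Gamma)$, let $[\gamma]$ be the set of
edges that it uses an odd number of times, and let $R(\gamma)$ be the sum of $d_\Gamma(e)$ over its steps. The second part
of the next lemma is the observation behind the $O(n^2)$ hitting time of Metropolis walks~\cite{NOSY}.

\begin{lemma}\label{lem:walk}
If $\gamma$ is a walk in $(V,\Gamma)$ from $u$ to $w$ that uses each edge at most $k$ times, then
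\[
\sum_{I\in\sC_{uw}(\Gamma)}\bigl(f(I)-f(I\sd[\gamma])\bigr)^2\le k\,R(\gamma)\,\sD_{\Gamma,w}(f).
\]
If $\gamma$ is a shortest path, and $\sK$ is the vertex set of its component, then $R(\gamma)\le6|\sK|$.
\end{lemma}
\begin{proof}
Starting from $I$, flip the edges of $\gamma$ in order. Each flip is a transition with pivot $w$. Apply the
Cauchy--Schwarz inequality with weights $d_\Gamma(e)$. At a given step of $\gamma$, different $I$ give different
transitions, so each transition occurs at most $k$ times in all.

A vertex has at most three neighbours on a shortest path. The $\Gamma$-degrees along such a path therefore sum to at most
$3|\sK|$, and $R(\gamma)$ is at most twice this sum.
\end{proof}

Let $f_\Gamma$ denote the average of $f$ over $\sC_0(\Gamma)$. The next proof uses a Fourier decomposition, as is
customary for lamplighter walks (compare~\cite{HJ}).

\begin{lemma}\label{lem:flat}
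For every $\Gamma\subseteq E$ we have $\sum_{I\in\sC_0(\Gamma)}(f(I)-f_\Gamma)^2\le22\,\sD_\Gamma(f)$.
\end{lemma}
\begin{proof}
The group $(\sC_0(\Gamma),\sd)$ acts by translation on the states contained in $\Gamma$. The action preserves
$\sC_0(\Gamma)$ and the quadratic form $\sD_\Gamma$. Both sides of the inequality are therefore additive over the
decomposition of $f$ according to the characters of the group. The trivial character contributes nothing to the left
side. So we may assume that $f(A\sd C)=\xi(C)f(A)$ for all $C\in\sC_0(\Gamma)$, where $\xi$ is a nontrivial character. In
particular $f_\Gamma=0$.

Let $C$ be a shortest cycle with $\xi(C)=-1$, and let $\sK$ be the vertex set of its component. Suppose that $C$ had a
chord, or that a vertex outside $C$ had two neighbours at distance at least three along $C$. Then $C$ would be the
symmetric difference of two shorter cycles, and one of them would have $\xi=-1$. Hence every vertex has at most five
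neighbours on $C$, and $R(C)\le10|\sK|$.

Given $w\in\sK$, let $\gamma$ follow a shortest path from $w$ to $C$, go once around $C$, and return along the same path.
Then $[\gamma]=C$ and $R(\gamma)\le22|\sK|$, and no edge is used more than twice. By Lemma~\ref{lem:walk},
\[
4\sum_{I\in\sC_0(\Gamma)}f(I)^2\le44\,|\sK|\,\sD_{\Gamma,w}(f).
\]
Now average over $w\in\sK$ and use $\sum_w\sD_{\Gamma,w}\le2\sD_\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
We first bound the variance on $\sC_0$. Let $I$ and $F$ be independent samples from $\mu_0$, independent of $S$, and let
$\Gamma=I\cup F\cup S$. By \eqref{eq:switch}, the pair $(I,\Gamma)$ has mass function
$\nu_\emptyset(\Gamma)\ind(I\in\sC_0(\Gamma))$. By symmetry, so does $(F,\Gamma)$. Therefore
\begin{equation}\label{eq:var0}
\var_{\mu_0}f=\tfrac12\EE(f(I)-f(F))^2\le2\,\EE(f(I)-f_\Gamma)^2
\le44\sum_\Gamma\nu_\emptyset(\Gamma)\sD_\Gamma(f)\le44\,\kappa\,\sD(f),
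\end{equation}
by Lemma~\ref{lem:flat}, \eqref{eq:switch2} and \eqref{eq:HT}.

Next write $\nu_{uw}=\nu_{\{u\}\sd\{w\}}$. Taking $\phi=1$ in \eqref{eq:switch} gives
\begin{equation}\label{eq:marg}
\sum_{\Gamma\supseteq I}\nu_{uw}(\Gamma)=
\begin{cases}\mu(I),&I\in\sC_{uw},\\ \mu(I)\langle\sigma_u\sigma_w\rangle,&I\in\sC_0.\end{cases}
\end{equation}
If $\nu_{uw}(\Gamma)>0$, then $u$ and $w$ are connected in $\Gamma$. Fix a shortest path $\gamma$ in $\Gamma$ from $u$ to
$w$. The map $I\mapsto I\sd[\gamma]$ is a bijection from $\sC_{uw}(\Gamma)$ to $\sC_0(\Gamma)$. With
$\bar f=\EE_{\mu_0}f$, it follows from \eqref{eq:PS}, \eqref{eq:marg} and Lemma~\ref{lem:walk} that
\begin{align*}
n\chi\var_\pi f
&\le\sum_{u,w}\sum_\Gamma\nu_{uw}(\Gamma)\sum_{I\in\sC_{uw}(\Gamma)}(f(I)-\bar f)^2\\
&\le2\sum_{u,w}\sum_\Gamma\nu_{uw}(\Gamma)\Bigl[6n\,\sD_{\Gamma,w}(f)+\sum_{I\in\sC_0(\Gamma)}(f(I)-\bar f)^2\Bigr]\\
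&=12n\sum_{u,w}\sum_\Gamma\nu_{uw}(\Gamma)\,\sD_{\Gamma,w}(f)+2n\chi\var_{\mu_0}f .
\end{align*}
Consider a transition $(B,e)$ with pivot $w$, and let $B\in\sC_{zw}$. By \eqref{eq:switch2} and \eqref{eq:HT},
\[
\sum_u\sum_{\Gamma\supseteq B}\frac{\nu_{uw}(\Gamma)}{d_\Gamma(e)}
\le\kappa\,\frac{\mu(B)}{d(e)}\sum_u\langle\sigma_u\sigma_z\rangle\le\kappa\chi^*\frac{\mu(B)}{d(e)}.
\]
A transition has at most two pivots, so the first term above is at most $24n\kappa\chi^*\sD(f)$. By \eqref{eq:var0}, the
second is at most $88n\kappa\chi\,\sD(f)$.
\end{proof}

\section{A lower bound on the relaxation time}\label{sec:lowrel}
The example consists of a large ordered region, which holds the odd vertices for most of the time, and a distant triangle
whose vertices have high degree. In this section $c$ and $C$ are positive absolute constants.

\begin{proof}[Proof of Theorem~\ref{thm:lowrel}]
There is $\gamma_0\in(0,3]$ such that, for every even $r\ge4$, some cubic graph on $r$ vertices has Laplacian spectral gap
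at least $\gamma_0$; see~\cite{HLW}. Let $s=\lceil9/(\gamma_0x)\rceil$, and choose $K$ so that $K/x\ge32s$. Pick an even
$r\ge4$ with $n/8\le rs\le n/4$. In the corresponding cubic graph, replace each vertex by $s$ vertices and each edge by a
complete bipartite graph. The resulting graph $G_1$ has $n_1=rs$ vertices, degree $3s$, and Laplacian gap at least
$\gamma_0s$. Take also a triangle $\mathsf T$ with $s$ leaves attached to each corner. Join one corner to $G_1$ by a path
through all the remaining vertices, of which there are at least $n/2$. The graph obtained has $\Delta=3s+1\le K/x$.

A cut of $G_1$ with at least $n_1/3$ vertices on each side has at least $\frac29\gamma_0sn_1$ edges. In bond percolation
with parameter $x$, the probability that some such cut has no open edge is at most $2^{n_1}e^{-2n_1}\le\frac12$. If every
such cut has an open edge, then some cluster has more than $2n_1/3$ vertices. Now $\langle\sigma_u\sigma_v\rangle$ is at
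least the probability that $u$ and $v$ are connected in this percolation, by the Edwards--Sokal coupling and the
comparison inequality for random-cluster measures \cite[Chs.~1 and~3]{Grimmett}. Hence
$\sum_{u,v\in G_1}\langle\sigma_u\sigma_v\rangle\ge cn^2$.

Let $f=\ind(\mathsf T\subseteq A)$. Deleting $\mathsf T$ preserves $\partial A$ and multiplies the weight by $x^{-3}$, so
$\EE_\pi f\le\frac12$. Conditionally on $\partial A$ being a given subset of $G_1$, the triangle is full with probability
$x^3/(1+x^3)$. By \eqref{eq:PS},
\[
\var_\pi f\ge\tfrac12\EE_\pi f\ge\frac{c\,x^3n^2}{n\chi}.
\]
An edge of $\mathsf T$ can be deleted from $B$ only if $B\in\sC_{zw}$ for some corner $z$ and some $w$. By \eqref{eq:P},
the flow $\pi(B)P(B,B\setminus e)$ is then at most $\mu(B)/(n\chi s)$. Therefore
\[
\sE(f)\le\frac{3x^3}{n\chi s}\sum_{z\in\mathsf T}\sum_w\langle\sigma_z\sigma_w\rangle .
\]
Two spins separated by $k$ bridges have correlation at most $x^k$. So the inner sum is at most
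$3+3sx+(1-x)^{-1}+nx^{n/2}\le C/(1-x)$. By \eqref{eq:rel}, $\rel\ge c(1-x)sn^2$.
\end{proof}

\section{A lower bound on the mixing time}\label{sec:lowmix}
We build a graph in which the initial state acts as a supply of fuel. Burning the fuel drives an odd vertex through a
cascade of pumps. Each pump passes on a constant fraction of the current, and multiplies the time spent at its output by a
large factor. The design is modelled on the voltage multipliers of electronics.

Fix an integer $L\ge4$, let $q$ be a large integer, and put
\[
N=q^L,\qquad y=1-q^{-30},\qquad T_0=q^{35}.
\]
In this section the positive constants $c,C$, and those implicit in $\asymp$, depend only on $L$. The notation $o(1)$
refers to $q\to\infty$.

\subsection{Walkers and links}
A \emph{walker} on a multigraph moves in continuous time. It crosses each occupied edge at its position at rate $1$ and
each vacant one at rate $y$, and it flips every edge that it crosses. We consider only states in which the occupied edges
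have boundary $\{o\}\sd\{z\}$, where $z$ is the position of the walker and $o$ is a fixed vertex.

A \emph{chain} consists of vertices $z_0,\dots,z_k$, with $z_{i-1}$ joined to $z_i$ by a \emph{bundle} of
$j_i\in\{1,L\}$ parallel edges. Its inner vertices are different from $o$ and meet no other edges. When the walker is not
at an inner vertex, the numbers of occupied edges in the bundles all have the same parity. We call the chain \emph{even}
($\varsigma=1$) or \emph{odd} ($\varsigma=-1$) accordingly. This parity changes exactly when the walker \emph{crosses}
the chain, that is, passes through it from one end to the other. Put
\[
\zeta=\frac{1-y}{1+y},\qquad\omega_i=\frac{1-\zeta^{j_i}}{1+\zeta^{j_i}},\qquad
\rho_i=\frac{(\omega_1\cdots\omega_{i-1})^{-\varsigma}}{(1+y)\,j_i\,(1-\varsigma\zeta^{j_i})},\qquad
\rho=\sum_{i=1}^k\rho_i .
\]
We call $r=1/(2\rho)$ the \emph{rate} of the chain from $z_0$.

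\begin{lemma}\label{lem:chain}
Start the walker at $z_0$. Let $\tau$ be a stopping time of finite mean, no later than the first visit to $z_k$, at which
the walker is not at an inner vertex. Let $\ell$ be the time spent at $z_0$ before $\tau$. Then
\[
\bigl|\PP(\text{the chain is crossed by time }\tau)-r\,\EE\ell\bigr|\le\eta:=Cq^{-30}.
\]
\end{lemma}
\begin{proof}
Consider a bundle of $j$ edges. Let $s_e=-1$ if $e$ is occupied and $s_e=1$ otherwise, and let $s_*=\prod_es_e$. While
the walker is at either end of the bundle, $\prod_{e\in U}(s_e-\zeta)$ has drift $-(1+y)|U|\prod_{e\in U}(s_e-\zeta)$, for
each subset $U$ of the bundle. Hence
\[
h=\sum_{U\ne\emptyset}\frac{j}{|U|}\,\zeta^{\,j-|U|}\prod_{e\in U}(s_e-\zeta)
\]
has drift $-(1+y)j(s_*-\zeta^j)$. Moreover $|h-s_*|\le C\zeta\le\eta$.

Let $h_i$ be this function for bundle $i$, and put $\Theta=-\varsigma\sum_i\rho_ih_i$. When the walker is at $z_i$,
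bundles $1,\dots,i$ have $s_*=-\varsigma$ and the others have $s_*=\varsigma$. Thus bundle $i+1$ contributes
$(\omega_1\cdots\omega_i)^{-\varsigma}$ to the drift of $\Theta$, and if $i\ge1$ then bundle $i$ contributes the negative
of this. So $\Theta$ has drift $1$ at $z_0$, and drift $0$ at the inner vertices and away from the chain. By optional
stopping, $\EE\ell=\EE(\Theta_\tau-\Theta_0)$. At times $0$ and $\tau$, the value of $\Theta$ is within $\eta\rho$ of
$\rho$ if the chain has been crossed, and within $\eta\rho$ of $-\rho$ if it has not.
\end{proof}

Let $\theta\in(0,1]$, and let $R,R'$ be integers in $[q^{30},Nq^{43}]$. Form a chain from $LR$ bundles of size $L$, then
$\lceil\log\theta/\log y\rceil$ single edges, then $LR'$ bundles of size $L$. The product of the $\omega_i$ over the
bundles of size $L$ is $1-o(1)$. Each single edge has $\omega_i=y$. Summing a geometric series, we find that the rate from
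the first end satisfies
\[
1/r\asymp R+R'/\theta\quad\text{if the chain is even},\qquad 1/r\asymp R+\theta R'\quad\text{if it is odd}.
\]
We use three chains of this form, called \emph{links}. Their rates, up to constant factors, are as follows.
\begin{itemize}
\item A \emph{wire} of scale $T$ has $R=R'=T$ and $\theta=1$. Its rate is $1/T$ from either end.
\item A \emph{$(T,\theta)$-valve} has $R=T$ and $R'=\theta T$. From its first end its rate is $1/T$. From its second end
its rate is $\theta/T$ when it is even and $1/(\theta T)$ when it is odd.
\item A \emph{$(T,\theta)$-gate} has $R=R'=\theta T$. From either end its rate is $1/T$ when it is even and
$1/(\theta T)$ when it is odd.
\end{itemize}

The ends of links are called \emph{nodes}. A \emph{step} starts when the walker arrives at a node, and ends when it first
reaches a different node. Given the past, let $\lambda$ be the expected time spent at the starting node during the step,
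$r_e$ the rate of link $e$ from that node, $\Lambda=\sum_er_e$, and $p_e$ the probability that the step crosses $e$. No
node will have more than $2q^{14}$ links. Summing Lemma~\ref{lem:chain} over these links gives $\lambda\Lambda=1+o(1)$, so
\begin{equation}\label{eq:step}
p_e\le Cr_e/\Lambda+\eta\quad\text{always},\qquad
p_e\asymp r_e\lambda\asymp r_e/\Lambda\quad\text{if }r_e\ge q^{-29}\Lambda .
\end{equation}

\subsection{The network}
A \emph{cell} of scale $T$ is attached to three nodes: an input $a$, an output $b$ and a ground $g$. It consists of $q^2$
\emph{units}. Each unit has two nodes $u,v$ of its own and the six links in the table. Rates are given in units of $1/T$,
as even\,/\,odd when they depend on the parity.
\begin{center}
\begin{tabular}{lllcc}
link & type & ends & rate from first end & rate from second end\\\hline
feed & wire of scale $T$ & $u,a$ & $1$ & $1$\\
outlet & $(T,q^{-1})$-valve & $u,b$ & $1$ & $q^{-1}\,/\,q$\\
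two stores & $(T,q^{-3})$-valves & $u,v$ & $1$ & $q^{-3}\,/\,q^3$\\
gate & $(T,q^{-3})$-gate & $a,v$ & $1\,/\,q^3$ & $1\,/\,q^3$\\
drain & wire of scale $q^{-3}T$ & $v,g$ & $q^3$ & $q^3$
\end{tabular}
\end{center}

Let $M=2L-3$, and for $0\le i\le M$ put
\[
N_i=q^{\max\{L-3-i,\,0\}},\qquad T_i=T_0\,q^{\max\{i-L+3,\,0\}}.
\]
Then $N_i/T_i=qN_{i+1}/T_{i+1}$ and $T_M=NT_0$. The multigraph $H$ has the following parts.
\begin{enumerate}
\item \emph{Ground.} There are $N$ ground nodes, indexed by $\{1,\dots,q\}^L$. Two that differ in exactly one coordinate
are joined by a wire of scale $q^{-5}T_0$.
\item \emph{Hubs.} There are $N_i$ nodes called hubs of level $i$, for $0\le i\le M$. Each hub of level $i<M$ is the
input of one cell of scale $T_i$. The outputs of these cells are distributed evenly among the hubs of level $i+1$.
Different cells use different ground nodes.
\item \emph{Fuel.} Each ground node is the first end of $q^{14}$ parallel $(q^8T_0,q^{-7})$-valves, whose common second
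end is a new \emph{fuel node}. A \emph{fuel wire} of scale $qT_0$ joins this node to a hub of level $0$. Each such hub
receives $q^3$ fuel wires.
\item \emph{Exit.} A wire of scale $NT_0$ joins one ground node $g_0$ to the node $o$.
\item \emph{Tree.} A complete $q$-ary tree of depth $L$, made of single edges, is rooted at the hub of level $M$. Its
other vertices are not nodes.
\end{enumerate}
The multigraph $H$ has at most $CNq^{57}$ edges and maximum degree at most $Cq^{14}$. Every link has
$r_e\ge cq^{-28}\Lambda$ at each of its ends, except for the drains and the exit wire at their ground ends. The extreme
case is an even valve at a fuel node. So, with these exceptions, the second part of \eqref{eq:step} applies.

Call a state \emph{charged} if the walker is at $g_0$, the exit wire is odd, and all edges outside the exit wire are
vacant. Let $\tau$ be the first time at which the walker has either reached $o$ or visited at least $N/2$ fuel nodes.

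\begin{proposition}\label{prop:slow}
For large $q$, and from any charged state, $\EE\tau\ge N^3$.
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\subsection{Proof of Theorem~\ref{thm:lowmix}}
Subdivide every edge of $H$ once. Take two copies of the result, and join the two copies of $o$ by an edge $e_0$. Then
attach leaves until all the original and subdividing vertices have the same degree $\Delta\le Cq^{14}$. The resulting
simple graph $G$ has $N\le n\le CNq^{71}$ and $m\le2n$. Let $x=\sqrt y$. It suffices to show that both mixing times are at
least $cN^3$, since we may then take $L$ large in terms of $\epsilon$.

Run the worm process in continuous time, making updates at rate $1$. While $e_0$ is occupied, each half of $G$ contains
exactly one odd vertex. By \eqref{eq:P}, these two vertices move independently until one of them deletes $e_0$. Each
crosses an edge between non-leaves at rate $1/(4\Delta)$ if it is occupied and $x/(4\Delta)$ if it is vacant. A visit to a
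leaf ends by retracing the same edge. Per unit of time spent at an original vertex, an adjacent subdivided edge is crossed
at rate $1/(4\Delta(1+x))$ if it is full and $x^2/(4\Delta(1+x))$ if it is empty. So if we discard the time spent at leaves
and subdividing vertices, and speed up time by $4\Delta(1+x)$, each odd vertex becomes a walker on $H$. Both operations
shorten times, so Proposition~\ref{prop:slow} also holds in the time of the worm process.

\medskip\noindent\emph{The worst initial state.}
Let $T_*\ge N^3$ be the largest expected time for the odd vertex in one half to reach $o$, over all states of that half.
From a maximizing state, the Markov property gives $T_*\le T_*/2+pT_*$, where $p$ is the probability that this time exceeds
$T_*/2$. Hence $p\ge\frac12$. Start both halves in this state, with $e_0$ occupied. The expected time until $e_0$ is deleted
is then at least $T_*/8$, and it is the same in discrete time.

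If $M_1,M_2$ are the magnetizations of the two halves, then \eqref{eq:PS} gives
\[
\pi(e_0\in A)=\frac{2\langle M_1M_2\rangle}{\langle(M_1+M_2)^2\rangle}\le\frac12 .
\]
From any state, therefore, $e_0$ is vacant after $\mix(1/4)$ updates with probability at least $\frac14$. So the expected
time until $e_0$ is deleted is at most $4\mix(1/4)$. Together with Theorem~\ref{thm:upper}, this yields
\begin{equation}\label{eq:Tstar}
N^3\le T_*\le32\,\mix(1/4)\le Cn^3 .
\end{equation}

\medskip\noindent\emph{The initial state $\zero$.}
The first edge added is $e_0$ with probability $2/(n\Delta)\ge n^{-2}$. Suppose that this happens, and follow the odd
vertex in one half. With probability at least $\frac12$, it crosses the first bundle of the exit wire before it deletes
$e_0$. When it is $k$ bundles from $o$, apply Lemma~\ref{lem:chain} to the chain of $k$ bundles behind it, and to the chain
of $k$ bundles ahead of it (or as many as remain). The second rate is at least $1-o(1)$ times the first. So with
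probability at least $\frac13$ the vertex doubles its distance from $o$, or reaches $g_0$, before returning to $o$. It
therefore reaches $g_0$ without deleting $e_0$ with probability at least $\frac12\,3^{-\lceil\log_2n\rceil}\ge n^{-2}$,
and the state is then charged.

From a charged state, the Markov property gives $N^3\le\EE\tau\le N^3/2+\PP(\tau>N^3/2)\,T_*$. By \eqref{eq:Tstar},
$\PP(\tau>N^3/2)\ge n^{-3}$ for large $q$. The two halves are independent. So, with probability at least
$n^{-2}(n^{-2}n^{-3})^2=n^{-12}$, the state at time $N^3/2$ belongs to the set $U$ of states in which some fuel node meets
no occupied edge.

On the other hand, the valves at a fuel node contain $q^{14}$ edge-disjoint $4$-cycles through that node. Take a state in
which the node is isolated, and flip any subset of these cycles. This preserves $\partial A$ and multiplies the weight by
at least $x^4$ per cycle, and both the subset and the original state can be recovered from the result. Hence
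$\pi(U)\le2N(1+x^4)^{-q^{14}}=o(n^{-12})$. The number of updates made by time $N^3/2$ is at least $N^3/4$, except with
probability $e^{-cN^3}$. Since the distance from $\pi$ is non-increasing in the number of updates,
$\mix(\zero,n^{-13})\ge N^3/4$. \qed

\subsection{Proof of Proposition~\ref{prop:slow}}
All counts and times below refer to the interval $[0,\tau]$. The time $\tau$ has finite mean, since the state space is
finite and $o$ can always be reached. At time $\tau$ the walker is at $o$ or at a fuel node. The following lemma
expresses the pumping action of a cell.

\begin{lemma}\label{lem:cell}
Consider a cell of scale $T$. Let $\ell_a,\ell_b$ be the expected times spent at its input and output, and let $X$ be the
expected number of steps from $g$ across its drains. The expected net number of steps from $a$ into the cell is at most
$Cq^2\ell_a/T$. The expected net number of steps from the cell to $b$ is at least
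\[
c\,q^2\ell_a/T-C\,q\,\ell_b/T-2X-2q^2 .
\]
\end{lemma}
\begin{proof}
Orient a link that is initially even. Let $F_0,F_1$ count its forward crossings made while it is even and odd,
respectively, and let $B_0,B_1$ count its backward crossings in the same way. Since $F_0+B_0\ge F_1+B_1$,
\begin{equation}\label{eq:net}
2(F_1-B_0)\le F_0+F_1-B_0-B_1\le2F_0 .
\end{equation}
The feeds and the even gates have total rate at most $Cq^2/T$ from $a$. The first claim follows from \eqref{eq:step} and
the upper bound in \eqref{eq:net}.

Call a step to $b$ across an odd outlet a \emph{delivery}, and let $Y$ count deliveries. The even outlets have total rate
at most $Cq/T$ from $b$. By the lower bound in \eqref{eq:net}, it suffices to prove that
\begin{equation}\label{eq:Y}
\EE Y\ge c\,q^2\ell_a/T-C\,q\,\ell_b/T-X-q^2 .
\end{equation}

Let $\alpha>0$ be a small constant. We describe the units at the ends of steps that leave the walker outside all of them.
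A unit is \emph{idle} if its outlet and its gate are even. It is \emph{primed} if its outlet, its gate and at least one
store are odd. An idle unit with $k$ odd stores has value $\alpha^{4-k}$, and every other unit has value $0$. Let $\Phi$
be the sum of the values, plus $\alpha$ if at least one unit is primed. Then $0\le\Phi\le q^2$, and one passage through a
unit decreases $\Phi$ by at most $1$.

By \eqref{eq:step}, each of the four links at $u$ is chosen with probability at least $c$. The same holds at $v$ for the
drain and for each odd store. So a step from $a$ starts each of the following routes, and the walker completes it, with
probability at least $c\lambda/T$. For the last route the probability is at least $cq^3\lambda/T$.
\begin{center}
\begin{tabular}{lll}
state of the unit & route from $a$ & result\\\hline
idle, $k\le1$ & feed, even store, drain & idle with $k+1$ odd stores\\
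idle, $k=2$ & gate, store, outlet & primed\\
outlet even, gate odd & gate, drain & idle\\
outlet odd, not primed & feed, outlet & delivery\\
primed & gate, odd store, outlet & delivery
\end{tabular}
\end{center}
Define the \emph{drift} at a node to be the expected change of $\Phi+Y$ during a step from that node and any ensuing
passage through a unit of the cell, divided by $\lambda$.

Suppose first that the walker is at $a$ and no unit is primed. An idle unit is entered at rate at most $C/T$ and can lose
at most its value. It therefore contributes at least $(c\alpha^{3-k}-C\alpha^{4-k})/T$ to the drift. Any other unit has
nothing to lose, and contributes at least $c\alpha^4/T$. Fixing $\alpha$ small enough, we find that the drift is at least
$cq^2/T$.

Suppose next that the walker is at $a$ and some unit is primed. A primed unit is entered at rate at most $Cq^3/T$ and can
lose at most $\alpha$, so it contributes at least $(c-C\alpha)q^3/T$. Of the other units, only the idle ones can decrease
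$\Phi$, and each contributes at least $-C/T$. For small $\alpha$ and large $q$, the drift is again at least $cq^2/T$.

Now suppose that the walker is at $b$. The even outlets contribute at least $-Cq/T$ in total. A unit with an odd outlet
has value $0$, so entering it can decrease $\Phi$ only if it is the sole primed unit. This contributes at least $-Cq/T$.

Finally, each entry from $g$ decreases $\Phi$ by at most $1$. Summing over all steps up to $\tau$ gives \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
\emph{The ground.} At a ground node, $\Lambda\asymp q^6/T_0$. By \eqref{eq:step}, each wire to another ground node is
chosen with probability at least $c/q$, the fuel node is chosen with probability at least $c$, and the drains are chosen
with total probability at most $C/q$.

Before time $\tau$, more than $N/2$ fuel nodes are unvisited. From any ground node, the walker can reach any given one of
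them by correcting the coordinates in order and then crossing a valve. This takes at most $L+1$ steps and has probability
at least $cq^{-L}$. These events are disjoint for different fuel nodes. So each block of $L+1$ consecutive steps from
ground nodes that begins before $\tau$ discovers a new fuel node with conditional probability at least $c$. The expected
number of steps from ground nodes is therefore at most $CN$.

This has two consequences. First, the expected total number of steps from the ground across drains is at most $CN/q$.
Second, the expected time spent at $g_0$ is at most $CNT_0q^{-6}$. By Lemma~\ref{lem:chain}, the exit wire is crossed with
probability at most $Cq^{-6}+\eta\le\frac12$. Hence the expected number of fuel nodes visited is at least $N/4$.

\medskip\noindent\emph{Level $0$.} Let $\ell_i$ be the expected total time spent at hubs of level $i$, and put
$J_i=q^2\ell_i/T_i$. Let $F$ and $B$ count the crossings of fuel wires towards and away from level $0$. If a fuel node is
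first visited from the ground, then exactly one of its valves is odd. Its valves then have total rate at most $C/(qT_0)$,
so the next step crosses the fuel wire with probability at least $c$. A first visit from a hub is counted by $B$. It follows
that $\EE(F+B)\ge cN$.

Each hub of level $0$ has $q^3$ fuel wires of scale $qT_0$, so $\EE B\le CJ_0$. At every hub, the numbers of arrivals and
departures are equal. Thus $F-B$ is the net number of steps from level $0$ into its cells, and Lemma~\ref{lem:cell} gives
$\EE(F-B)\le CJ_0$. Therefore $J_0\ge cN$.

\medskip\noindent\emph{The higher levels.} Sum Lemma~\ref{lem:cell} over the $N_i\le N/q^3$ cells with input at level
$i$. Each hub of level $i+1$ is the output of $N_i/N_{i+1}$ of them, and
\[
\frac{N_i}{N_{i+1}}\cdot\frac{q\,\ell_{i+1}}{T_i}=J_{i+1}.
\]
So the expected net number of steps into level $i+1$ from these cells is at least $cJ_i-CJ_{i+1}-CN/q$. It equals the
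expected net number of steps from level $i+1$ into its own cells. That number is at most $CJ_{i+1}$, and it is zero if
$i+1=M$. Hence
\[
J_{i+1}\ge cJ_i-CN/q\qquad(0\le i<M).
\]
Since $M$ depends only on $L$, we obtain $J_M\ge cN$ for large $q$. That is, $\ell_M\ge cq^{33}N^2$.

\medskip\noindent\emph{The tree.} When the walker is in the tree, the occupied tree edges form the path from the root to
the walker. So it moves to each child at rate $y$ and to its parent at rate $1$. Each unit of time at the root thus
generates excursions into the tree of expected total length $\sum_{i=1}^L(qy)^i\ge N/2$. The time $\tau$ does not occur
during such an excursion. Therefore $\EE\tau\ge N\ell_M/2\ge N^3$ for large $q$.
\end{proof}

\end{document}
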